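\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\E}{\mathscr E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of quantitative homogenization for stable-like jumps]
{A short proof of quantitative homogenization for random conductance models with stable-like jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $\Z^d$ that jumps from $x$ to $y$ at rate $w_{x,y}|x-y|^{-d-\alpha}$, where $\alpha\in(0,2)$ and the $w_{x,y}$ are independent, bounded, of mean one, and allowed to vanish. Chen, Chen, Kumagai and Wang obtained almost sure convergence rates for the scaled resolvents by means of local correctors and a multi-scale Poincar\'e inequality. We give a short proof of their theorem, with somewhat better rates, that uses neither tool. The Dirichlet form is written as a mixture of complete graphs on Euclidean balls, and the randomness enters only through an elementary bound on the norm of a random matrix.
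\end{abstract}

\maketitle

\section{Introduction and main result}\label{s1}

Random walks with stable-like jumps among random conductances are known to homogenize under quite general conditions; see \cite{CCKW1,CKK,CKW,FH}. Their generators have the form
\[
\sL^\w u(x)=\sum_{y\in\Z^d:\,y\ne x}(u(y)-u(x))\frac{w_{x,y}(\w)}{|x-y|^{d+\alpha}},\qquad \alpha\in(0,2),
\]
and for independent conductances the scaling limit is a multiple of the fractional Laplacian. This paper concerns the speed at which the scaled resolvents converge.

For nearest neighbor models, rates are usually derived from estimates on correctors \cite{AKM,GO}. The first rates for $\sL^\w$ are due to Chen, Chen, Kumagai and Wang \cite{CCKW}. They construct correctors on large boxes, bound their energy through a local and a multi-scale Poincar\'e inequality, and insert them into a two-scale expansion. This scheme was later applied to time-dependent conductances \cite{CCKW2} and to the critical index $\alpha=2$ \cite{CGW}.

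Two earlier arguments avoid correctors by testing the equation against the homogenization error itself, as we shall do. The first, in \cite[Section 5]{CCKW}, is confined to $\alpha<1$ and gives one of the two bounds stated there for that range. The second, which is the closest to ours, is in the revised version of the paper \cite{BD} by Bou-Rabee and Dario on the case $\alpha=2$. They route the jumps along nearest neighbor paths, and for this they use a positive lower bound on the conductances.

We prove the full theorem of \cite{CCKW}, including degenerate conductances, by one argument for all $\alpha$. The kernel $|x-y|^{-d-\alpha}$ is an exact mixture of indicator functions of balls, so the Dirichlet form is a mixture of the energies of randomly weighted \emph{complete graphs}. On a ball with $n$ lattice points, this energy equals its mean up to a relative error of order $\sqrt{(\log k)/n}$, where $k$ is the scaling parameter. This one estimate gives both the averaging and the non-degeneracy on balls with $n\gg\log k$. The smaller balls carry very little of the energy of a smooth function.

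The following assumption is in force throughout.

\medskip
\noindent{\bf Assumption (H1)}: {\it The random variables $w_{x,y}=w_{y,x}$, indexed by the unordered pairs of distinct points of $\Z^d$, are independent. They satisfy $\Ee[w_{x,y}]=1$ and $0\le w_{x,y}\le C_1$ for a constant $C_1\ge1$.}
\medskip

For an integer $k\ge1$, put $\Lambda_k:=k^{-1}\Z^d$, and let $\mu^k$ give mass $k^{-d}$ to each point of $\Lambda_k$. We write $\langle\cdot,\cdot\rangle_k$ and $\|\cdot\|_k$ for the inner product and norm of $L^2(\mu^k)$. The scaled operator
\[
\sL^{k,\w}u(x):=k^{-d}\sum_{y\in\Lambda_k:\,y\ne x}(u(y)-u(x))\frac{w_{kx,ky}(\w)}{|x-y|^{d+\alpha}}
\]
is bounded and self-adjoint on $L^2(\mu^k)$, with Dirichlet form
\[
\E^k(u,v):=-\langle\sL^{k,\w}u,v\rangle_k
=\frac{k^{-2d}}2\sum_{x,y\in\Lambda_k:\,x\ne y}(u(x)-u(y))(v(x)-v(y))\frac{w_{kx,ky}(\w)}{|x-y|^{d+\alpha}}.
\]
For $\lambda>0$, the resolvent $R^{k,\w}_\lambda:=(\lambda-\sL^{k,\w})^{-1}$ therefore has norm at most $1/\lambda$. It is applied to functions on $\R^d$ by restricting them to $\Lambda_k$, and the result is extended to $\R^d$ so as to be constant on each cell $x+(0,k^{-1}]^d$, $x\in\Lambda_k$. The limit operator acts on $g\in C_c^\infty(\R^d)$ by
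\begin{equation}\label{e:Lbar}
\bar\sL g(x):=\frac12\int_{\R^d}\frac{\delta_yg(x)}{|y|^{d+\alpha}}\,dy,
\qquad \delta_yg(x):=g(x+y)+g(x-y)-2g(x).
\end{equation}
Let $\bar R_\lambda$ be its resolvent, and let $\mathscr S_0^\lambda:=\{(\lambda-\bar\sL)g:g\in C_c^\infty(\R^d)\}$.

\begin{theorem}\label{T:main}
Suppose that {\bf Assumption (H1)} holds and that $(d,\alpha)\ne(1,1)$. Set $\beta:=(2-\alpha)\wedge d$. There is an almost surely finite random variable $k_0(\w)\ge3$, which does not depend on $\alpha$, $\lambda$ or $f$, with the following property. For every $\lambda>0$ and $f\in\mathscr S_0^\lambda$ there is a non-random constant $C_0=C_0(d,\alpha,C_1,\lambda,f)$ such that
\begin{equation}\label{e:main}
\|R^{k,\w}_\lambda f-\bar R_\lambda f\|_{L^2(\R^d;dx)}\le C_0\,k^{-\beta/2}\log^{\beta/(2d)}k
\qquad\hbox{for all }k\ge k_0(\w).
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
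\item[(1)] Theorem \ref{T:main} contains \cite[Theorem 1.1]{CCKW}. That theorem assumes in addition that $d>\alpha$ and that the $w_{x,y}$ are identically distributed. For any $\gamma>0$ it gives the rate
\[
\begin{cases}
\min\big\{k^{-\alpha/2}\log^\theta k,\ k^{-((1-\alpha)\wedge(d/2))}\log^{1/2}k\big\},&\alpha\in(0,1),\\
k^{-1/2}\log^{1+\theta}k,&\alpha=1,\\
k^{-(2-\alpha)/2}\log^\theta k,&\alpha\in(1,2),
\end{cases}
\]
where $\theta:=\frac{\alpha(1+\gamma)}{(4(d-\alpha))\wedge(2d)}>\frac\alpha{2d}$. If $\alpha\ge1$, then $\beta=2-\alpha\le\alpha$, so \eqref{e:main} has the same power of $k$ and a smaller power of $\log k$. If $\alpha<1$, then $\beta/2>\alpha/2$, $\beta/2\ge(1-\alpha)\wedge(d/2)$ and $\beta/(2d)\le1/2$. Hence the rate in \eqref{e:main} is at most a constant times each term of the minimum.

\smallskip
\item[(2)] The ingredients of the proof are classical. Lemma \ref{L:balls} is the decomposition of Fefferman and de la Llave \cite{FL}, which was extended from the Coulomb potential to general radial kernels by Hainzl and Seiringer \cite{HS}. Proposition \ref{P:matrix} is a version of well-known bounds for random matrices and Laplacians of dense random graphs \cite{FK,J}, proved by the usual net argument \cite[Section 4.4]{V}. Comparing a random graph with its mean in the sense of quadratic forms is the point of view of spectral sparsification \cite{SS}. Our contribution is to combine these ingredients, which we have not seen done in homogenization.

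\smallskip
\item[(3)] No result of \cite{CCKW} or \cite{BD} is used. We quote only Hoeffding's inequality and the bound on the number of regions of a hyperplane arrangement. Both are stated in Section \ref{s2}.
\end{itemize}
\end{remark}

Section \ref{s2} contains the decomposition into balls and the random matrix estimate. In Section \ref{s3} we compare $\E^k$ with a truncated deterministic form, and in Section \ref{s4} we compare that form with $\bar\sL$. Theorem \ref{T:main} is deduced in Section \ref{s5}.

\medskip
\noindent{\bf Notation.} $B(z,r)$ is the open Euclidean ball with center $z\in\R^d$ and radius $r>0$. The letter $c$ denotes non-random positive constants that may change from line to line. They may depend on $d$, $\alpha$, $C_1$, $\lambda$ and the smooth function $g$ under consideration, but never on $k$, $h$, $r$ or $v$. We use two elementary counts. A ball of radius $r\ge\sqrt d/k$ contains between $c^{-1}(kr)^d$ and $c(kr)^d$ points of $\Lambda_k$. For every $r>0$, the ball $B(0,r)$ contains at most $c(kr)^d$ non-zero points of $\Lambda_k$.

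\section{Preliminaries}\label{s2}

\begin{lemma}[Decomposition into balls]\label{L:balls}
There is a constant $\kappa=\kappa(d,\alpha)>0$ such that the measure $\nu(dB):=\kappa\,r^{-2d-\alpha-1}\,dz\,dr$ on the set of balls $B=B(z,r)$ satisfies
\[
\nu(\{B:x,y\in B\})=|x-y|^{-d-\alpha}\qquad\hbox{for all }x\ne y\hbox{ in }\R^d.
\]
\end{lemma}

\begin{proof}
The left side is $\kappa\int_0^\infty{\rm vol}(B(x,r)\cap B(y,r))\,r^{-2d-\alpha-1}\,dr$. The integrand vanishes for $r\le|x-y|/2$ and is at most $cr^{-d-\alpha-1}$, so the integral is finite, and it is clearly positive. It depends only on $|x-y|$, and by scaling it is homogeneous of degree $-d-\alpha$.
\end{proof}

For a ball $B$ and functions $u,v$ on $\Lambda_k$, define the energy of the weighted complete graph on $B\cap\Lambda_k$ by
\[
Q^\w_B(u,v):=\frac{k^{-2d}}2\sum_{x,y\in B\cap\Lambda_k:\,x\ne y}(u(x)-u(y))(v(x)-v(y))\,w_{kx,ky}.
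\]
Let $Q_B(u,v)$ be the same sum with every weight replaced by $1$. We abbreviate $Q_B(u):=Q_B(u,u)$ and $Q_B^\w(u):=Q_B^\w(u,u)$. By Lemma \ref{L:balls} and Fubini's theorem,
\begin{equation}\label{e:mix}
\E^k(u,v)=\int Q^\w_B(u,v)\,\nu(dB),\qquad u,v\in L^2(\mu^k).
\end{equation}

The next statement is the only probabilistic step of the paper. It defines the random variable $k_0$ of Theorem \ref{T:main}.

\begin{proposition}[Random complete graphs]\label{P:matrix}
Let $A:=3(d+2)C_1$. There is an almost surely finite random variable $k_0(\w)\ge3$ such that the following holds for all integers $k\ge1$ and $N\ge k_0(\w)$. If a ball $B\subset B(0,N/k)$ contains exactly $n\ge1$ points of $\Lambda_k$, then for all functions $u,v$ on $\Lambda_k$,
\begin{equation}\label{e:matrix}
|Q^\w_B(u,v)-Q_B(u,v)|\le A\Big(\frac{\log N}n\Big)^{1/2}Q_B(u)^{1/2}Q_B(v)^{1/2}.
\end{equation}
\end{proposition}

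\begin{proof}
By scaling we may take $k=1$. Put $\xi_{x,y}:=w_{x,y}-1$ for $x\ne y$, and $\xi_{x,x}:=0$. Hoeffding's inequality \cite[Theorem 2]{H} states that, for a finite sum over distinct unordered pairs $e$ and real numbers $a_e$ with $\sum a_e^2\le\sigma^2$,
\[
\Pp\Big(\Big|\sum a_e\xi_e\Big|>s\Big)\le2\exp\big(-2s^2/(C_1\sigma)^2\big),\qquad s>0.
\]

{\bf Step 1: One ball.} Let $S:=B\cap\Z^d$ and $M:=(\xi_{x,y})_{x,y\in S}$, and let $D$ be the diagonal matrix of the row sums of $M$. Then $Q_B^\w(u,v)-Q_B(u,v)=u^T(D-M)v$. This expression does not change if we subtract from $u$ and $v$ their averages over $S$. For $u$ with average zero we have $Q_B(u)=n\sum_{x\in S}u(x)^2$. Hence \eqref{e:matrix} follows from the operator norm bound
\begin{equation}\label{e:norm}
\|D-M\|\le A\sqrt{n\log N}.
\end{equation}

Let $t\ge2$ and $s:=C_1t\sqrt n$. By Hoeffding's inequality with $\sigma^2=n$, we have $\Pp(\|D\|>s)\le2ne^{-2t^2}$. For a unit vector $p\in\R^S$, the same inequality with $\sigma^2=2$, applied to $p^TMp=\sum_{\{x,y\}}2p_xp_y\xi_{x,y}$, gives $\Pp(|p^TMp|>s)\le2e^{-nt^2}$.

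Let $\mathcal N$ be a maximal $\frac14$-separated subset of the unit sphere of $\R^S$. Comparing volumes shows that $\#\mathcal N\le9^n$. Every unit vector $q$ is within distance $\frac14$ of some $p\in\mathcal N$, and then $|q^TMq-p^TMp|\le\|M\|/2$. Since $M$ is symmetric, it follows that $\|M\|\le2\max_{p\in\mathcal N}|p^TMp|$. As $9e^{-t^2}<1$, we obtain
\[
\Pp(\|D-M\|>3s)\le2ne^{-2t^2}+2(9e^{-t^2})^n\le20ne^{-t^2}.
\]
Taking $t=(d+2)\sqrt{\log N}$ with $N\ge3$, we see that \eqref{e:norm} fails with probability at most $20nN^{-(d+2)^2}$.

\smallskip
{\bf Step 2: All balls.} Let $m\le cN^d$ be the number of lattice points in $B(0,N)$. Such a point $x$ lies in $B(z,r)$ if and only if $|x|^2-2x\cdot z+\tau<0$, where $\tau:=|z|^2-r^2$. After increasing $\tau$ slightly we may assume that none of these $m$ affine functions of $(z,\tau)\in\R^{d+1}$ vanishes, without changing the set of those that are negative. So for $B\subset B(0,N)$, the set $S$ is determined by a region of an arrangement of $m$ hyperplanes in $\R^{d+1}$. Any such arrangement has at most $\sum_{j=0}^{d+1}\binom mj\le(m+1)^{d+1}$ regions \cite[Section 6.1]{M}.

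The probability that \eqref{e:norm} fails for some ball $B\subset B(0,N)$ is therefore at most
\[
20m(m+1)^{d+1}N^{-(d+2)^2}\le cN^{-2(d+2)}.
\]
This is summable in $N$, and the Borel--Cantelli lemma provides $k_0$.
\end{proof}

\section{Energy estimates on balls}\label{s3}

In this section and the next, we fix $g\in C_c^\infty(\R^d)$ and $L\ge\sqrt d$ with ${\rm supp}\,g\subset B(0,L)$. For each $y\in\R^d$, the functions $g(\cdot+y)-g$, $\delta_yg$ and $\nabla_y\delta_yg=\nabla g(\cdot+y)-\nabla g(\cdot-y)$ vanish outside three balls of radius $L$. These balls have $\mu^k$-measure at most $c$. Taylor's formula thus gives
\begin{equation}\label{e:taylor}
\|g(\cdot+y)-g\|_k+\|\nabla_y\delta_yg\|_k\le c(|y|\wedge1),
\qquad\|\delta_yg\|_k\le c(|y|\wedge1)^2.
\end{equation}

We compare $\E^k$ with the deterministic form obtained from \eqref{e:mix} by discarding the balls of radius at most $h$ and replacing the weights by their mean:
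\[
\bar\E^k_h(u,v):=\int\I_{\{r>h\}}\,Q_B(u,v)\,\nu(dB),\qquad B=B(z,r).
\]

\begin{proposition}\label{P:energy}
Suppose that $(d,\alpha)\ne(1,1)$. There are non-random constants $K\ge\sqrt d$ and $c$ such that, whenever $k\ge k_0(\w)$ and $h:=Kk^{-1}\log^{1/d}k\le1$,
\[
|\E^k(g,v)-\bar\E^k_h(g,v)|\le c\,h^{\beta/2}\,\E^k(v,v)^{1/2}
\qquad\hbox{for all }v\in L^2(\mu^k).
\]
\end{proposition}

\begin{proof}
Put $\e(r):=1$ for $r\le h$, and $\e(r):=(h/(r\wedge1))^{d/2}\le1$ for $r>h$.

\smallskip
{\bf Step 1: One ball.} We show that, if $K$ is large enough, every ball $B=B(z,r)$ satisfies
\begin{equation}\label{e:oneball}
|Q^\w_B(g,v)-\I_{\{r>h\}}Q_B(g,v)|\le C_1^{1/2}\,\e(r)\,Q_B(g)^{1/2}\,Q^\w_B(v)^{1/2}.
\end{equation}
For $r\le h$, this is the Cauchy--Schwarz inequality together with $Q_B^\w(g)\le C_1Q_B(g)$. If $B$ does not meet $B(0,L)$, the left side is zero.

In the remaining case, $B\subset B(0,N/k)$ with $N:=\lceil k(L+2r)\rceil\ge k_0$, and
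\[
\log N\le\log k+\log(L+2r+1)\le c(r\vee1)^d\log k.
\]
Since $r>h\ge\sqrt d/k$, the ball $B$ contains $n\ge c^{-1}(kr)^d$ points of $\Lambda_k$. Hence
\[
A^2\,\frac{\log N}n\le\frac{c_*\log k}{k^d(r\wedge1)^d}=c_*K^{-d}\e(r)^2,
\]
where $c_*$ depends only on $d$, $C_1$ and $L$. Fix $K\ge\sqrt d$ with $c_*K^{-d}\le1/4$. Then \eqref{e:matrix} yields, for every $u$,
\[
|Q^\w_B(u,v)-Q_B(u,v)|\le\tfrac12\,\e(r)\,Q_B(u)^{1/2}Q_B(v)^{1/2}.
\]
The choice $u=v$ gives $Q_B(v)\le2Q_B^\w(v)$, and the choice $u=g$ then gives \eqref{e:oneball}.

\smallskip
{\bf Step 2: Integration over the balls.} By \eqref{e:mix}, \eqref{e:oneball} and the Cauchy--Schwarz inequality,
\[
|\E^k(g,v)-\bar\E^k_h(g,v)|^2\le C_1\,\E^k(v,v)\int\e(r)^2Q_B(g)\,\nu(dB).
\]
Two points $x$ and $x+y$ can both lie in $B(z,r)$ only if $|y|<2r$, and then only for $z$ in a set of volume at most $cr^d$. So by \eqref{e:taylor},
\[
\int_{\R^d}Q_{B(z,r)}(g)\,dz\le cr^dk^{-d}\sum_{y\in\Lambda_k:\,0<|y|<2r}\|g(\cdot+y)-g\|_k^2\le cr^{2d}(r\wedge1)^2.
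\]
Consequently,
\[
\int\e(r)^2Q_B(g)\,\nu(dB)\le c\int_0^hr^{1-\alpha}\,dr+ch^d\int_h^1r^{1-\alpha-d}\,dr+ch^d\int_1^\infty r^{-1-\alpha}\,dr.
\]
Since $d+\alpha\ne2$, the right side is at most $c(h^{2-\alpha}+h^d)\le ch^\beta$.
\end{proof}

\section{Convergence of the truncated forms}\label{s4}

The estimate in this section is deterministic, and amounts to bounding the error of a Riemann sum.

\begin{proposition}\label{P:riemann}
We have $\|\bar\sL g\|_k\le c$ for all $k\ge1$. Moreover, if $\sqrt d/k\le h\le1$, then
\[
|\langle\bar\sL g,v\rangle_k+\bar\E^k_h(g,v)|\le c\,h^{1-\alpha/2}\,\|v\|_k
\qquad\hbox{for all }v\in L^2(\mu^k).
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{e:Lbar}, \eqref{e:taylor} and Minkowski's inequality. For the second, assume that $\|v\|_k=1$, and set $F(y):=\langle\delta_yg,v\rangle_k\,|y|^{-d-\alpha}$ for $y\ne0$. By \eqref{e:taylor},
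\begin{equation}\label{e:F}
|F(y)|\le c|y|^{2-d-\alpha},\qquad|\nabla F(y)|\le c(|y|\wedge1)|y|^{-d-\alpha}.
\end{equation}
Let $\chi(y):=|y|^{d+\alpha}\,\nu(\{B(z,r):r>h\hbox{ and }0,y\in B(z,r)\})$. Lemma \ref{L:balls} shows that $0\le\chi\le1$, and that $\chi(y)=1$ when $|y|\ge2h$. By Fubini's theorem, the translation invariance of $\nu$ and the identity $\langle g(\cdot+y)-g,\,v(\cdot+y)-v\rangle_k=-\langle\delta_yg,v\rangle_k$ for $y\in\Lambda_k$, we have
\[
2\big(\langle\bar\sL g,v\rangle_k+\bar\E^k_h(g,v)\big)
=\int_{\R^d}F(y)\,dy-k^{-d}\sum_{y\in\Lambda_k\setminus\{0\}}\chi(y)F(y).
\]

Split the integral into the cells $y+(0,k^{-1}]^d$, $y\in\Lambda_k$, which have diameter at most $h$. By \eqref{e:F}, the cells and summands with $|y|<2h$ contribute at most
\[
c\int_{\{|y|<3h\}}|y|^{2-d-\alpha}\,dy+ck^{-d}\sum_{y\in\Lambda_k:\,0<|y|<2h}|y|^{2-d-\alpha}\le ch^{2-\alpha}\le ch^{1-\alpha/2}.
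\]
If $|y|\ge2h$, every point of the cell of $y$ has norm between $|y|/2$ and $3|y|/2$. By the mean value theorem and \eqref{e:F}, the remaining cells and summands therefore contribute at most
\[
ch\int_{\{|y|\ge h\}}\frac{|y|\wedge1}{|y|^{d+\alpha}}\,dy
\le ch^{1-\alpha/2}\int_{\R^d}\frac{|y|\wedge1}{|y|^{d+\alpha/2}}\,dy\le ch^{1-\alpha/2}.\qedhere
\]
\end{proof}

\section{Proof of main result}\label{s5}

\begin{proof}[Proof of Theorem $\ref{T:main}$]
Let $k_0$ be given by Proposition \ref{P:matrix}, and let $k\ge k_0(\w)$. Put $g:=\bar R_\lambda f\in C_c^\infty(\R^d)$ and $u_k:=R^{k,\w}_\lambda f$, and take $h=Kk^{-1}\log^{1/d}k\ge\sqrt d/k$ as in Proposition \ref{P:energy}. We have to show that
\begin{equation}\label{e:goal}
\|u_k-g\|_{L^2(\R^d;dx)}\le ch^{\beta/2}.
\end{equation}
By Proposition \ref{P:riemann}, $\|u_k\|_{L^2(\R^d;dx)}=\|u_k\|_k\le\lambda^{-1}\|\lambda g-\bar\sL g\|_k\le c$. This proves \eqref{e:goal} when $h>1$, so we assume that $h\le1$.

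On $\Lambda_k$, the function $v:=u_k-g$ solves $(\lambda-\sL^{k,\w})v=\sL^{k,\w}g-\bar\sL g$. Taking the inner product with $v$ and applying Propositions \ref{P:energy} and \ref{P:riemann}, we get
\begin{align*}
\lambda\|v\|_k^2+\E^k(v,v)
&=-\big(\E^k(g,v)-\bar\E^k_h(g,v)\big)-\big(\langle\bar\sL g,v\rangle_k+\bar\E^k_h(g,v)\big)\\
&\le ch^{\beta/2}\big(\E^k(v,v)^{1/2}+\|v\|_k\big),
\end{align*}
where we used $\beta\le2-\alpha$. Hence $\lambda\|v\|_k^2+\E^k(v,v)\le ch^\beta$.

Finally, since $g$ is Lipschitz and compactly supported, it is within $c/k$ in $L^2(\R^d;dx)$ of the piecewise constant extension of $g|_{\Lambda_k}$. As $1/k\le h\le h^{\beta/2}$, we conclude that
\[
\|u_k-g\|_{L^2(\R^d;dx)}\le\|v\|_k+c/k\le ch^{\beta/2}.\qedhere
\]
\end{proof}

\end{document}
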